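\documentclass[11pt]{amsart}
\usepackage{a4,cite,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}
\newcommand{\el}[2]{\langle #1,#2\rangle}
\newcommand{\hu}{\widehat{\mathbf u}}
\newcommand{\hv}{\widehat{\mathbf v}}
\newcommand{\ou}{\overline{\mathbf u}}
\newcommand{\ov}{\overline{\mathbf v}}

\begin{document}

\title{Finitely generated varieties of monoids without covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every proper variety of semigroups has a cover, whereas Poll\'ak found in 1981 a proper variety of monoids that has none. We prove that a variety without covers can be generated by a finite monoid. Both non-finitely based monoids of order six, the Brandt monoid $B_2^1$ and the monoid $A_2^1$, generate such varieties. Hence neither of them is finitely based within any larger variety of monoids, and neither has an irredundant basis of monoid identities.
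\end{abstract}

\keywords{Monoid, variety, lattice of varieties, cover, irredundant basis, Brandt monoid}
\subjclass[2020]{Primary 20M07, secondary 08B15}

\maketitle
\tableofcontents

\section{Introduction and summary}
\label{introduction}

Varieties of monoids, regarded as algebras of type $(2,0)$, form a lattice \textbf{MON}. Its theory is surveyed in~\cite{GLV}; for later progress on finiteness conditions, see~\cite{Gusev,GLZ,GS}. One of the basic differences between \textbf{MON} and the lattice \textbf{SEM} of semigroup varieties concerns covers. Recall that $\mathbf W$ \emph{covers} $\mathbf V$ if $\mathbf V\subset\mathbf W$ and no variety lies strictly between them. By a theorem of Trakhtman~\cite{Trakhtman}, every proper semigroup variety has a cover in \textbf{SEM}, and the covers of particular varieties are still a source of problems~\cite{Lyapin}. On the other hand, Poll\'ak~\cite{Pollak} constructed a proper monoid variety without covers in \textbf{MON}.

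To have a cover is a very weak form of the finite basis property. A variety $\mathbf V$ is \emph{finitely based within} $\mathbf W$ if it is defined inside $\mathbf W$ by finitely many identities. If this happens for even one variety $\mathbf W\supset\mathbf V$, then $\mathbf V$ has a cover. In particular, a proper variety has a cover whenever it has an \emph{irredundant} basis of identities, that is, a basis none of whose proper subsets is a basis.

As far as we know, it has remained unknown whether the variety generated by a finite monoid must have a cover. The smallest monoids for which the question is non-trivial are the 6-element Brandt monoid $B_2^1$ and its companion $A_2^1$; both are defined in Section~\ref{preliminaries}. They are non-finitely based~\cite{Perkins,Sapir}, while all other monoids of order at most six are finitely based (see~\cite{LeeLi}).

The closest earlier results deal with one ambient variety at a time. Jackson and Zhang~\cite{JZ} answered a question of Lee by proving that the variety of $B_2^1$ is not finitely based within the variety of $A_2^1$, and that there is a continuum of varieties between the two. Gusev and Vernikov~\cite[Subsection~4.3 and Corollary~7.4]{GV} showed in effect that a certain finitely generated monoid variety has no cover inside a certain finitely based one. Irredundant bases have been studied in several signatures. Kleiman~\cite{Kleiman} proved that $B_2^1$ has no irredundant basis as an inverse semigroup, Jackson~\cite{Jackson} found finite semigroups with infinite irredundant bases, and Lee~\cite{Lee} found an infinite class of finite semigroups without irredundant bases.

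We answer the question in the negative. The monoid variety generated by a monoid $M$ is denoted by $\var M$, and the one given by an identity system $\Sigma$ by $\var\Sigma$.

\begin{theorem}
\label{main}
Let $M$ be $B_2^1$ or $A_2^1$, let $N$ be a finite $\mathcal J$-trivial monoid \textup(possibly the trivial one\textup), and put $\mathbf V=\var(M\times N)$. For every monoid variety $\mathbf W$ that properly contains $\mathbf V$, the interval $[\mathbf V,\mathbf W]$ has a subset order-isomorphic to the lattice of all subsets of $\mathbb N$. In particular, $\mathbf V$ has no covers in $\mathbf{MON}$.
\end{theorem}

So, for monoid varieties, the conclusion of Jackson and Zhang holds with an arbitrary larger variety in place of $\var A_2^1$. The theorem also settles the irredundant basis problem for the monoid identities of $B_2^1$ and $A_2^1$, and it shows that six is the least order of a monoid whose variety has no covers.

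The proof has two points in common with~\cite{GV}. There, a word is cut into blocks by its simple letters, and the blocks are cut further by letters that are simple in them. Moreover, an identity is strengthened by inserting letters whose other occurrences are stored in separate blocks. We apply similar devices to an \emph{arbitrary} identity of $M$. The inserted letters give each occurrence of an original letter its own binary address. The additional blocks ensure that a substitution into $M$ can read only one bit of an address, and so the longer identity still holds in $M$. All the bits together, however, make it impossible to reach one side from the other by identities in few letters.

Section~\ref{preliminaries} collects the facts about blocks that we need. In Section~\ref{stretching} we reduce Theorem~\ref{main} to the existence of a certain system of words. This system is constructed for $A_2^1$ in Section~\ref{A} and for $B_2^1$ in Section~\ref{B}. Consequences are drawn in Section~\ref{corollaries}.

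\section{Preliminaries}
\label{preliminaries}

Words are elements of the free monoid over a countably infinite alphabet and are written in bold. The set of letters of $\mathbf w$ is its \emph{content} $\con(\mathbf w)$. A letter of $\mathbf w$ is \emph{simple} if it occurs once and \emph{multiple} otherwise. For a set $Z$ of letters, $\mathbf w(Z)$ is the word that remains when all letters outside $Z$ are erased from $\mathbf w$.

A word $\mathbf w'$ is obtained from $\mathbf w$ by an \emph{application} of an identity $\mathbf p\approx\mathbf q$ if
$$
\{\mathbf w,\mathbf w'\}=\{\mathbf a\xi(\mathbf p)\mathbf b,\ \mathbf a\xi(\mathbf q)\mathbf b\}
$$
for some words $\mathbf a,\mathbf b$ and some endomorphism $\xi$ of the free monoid. Note that $\xi$ may erase letters. An identity follows from a system $\Sigma$ exactly when its sides are joined by a finite sequence of applications of identities from $\Sigma$.

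Each of the monoids $B_2^1$ and $A_2^1$ consists of an identity element $1$, a zero $0$ and four elements $\el ij$ with $i,j\in\{0,1\}$. The product $\el ij\el kl$ equals $\el il$, except that it equals $0$
\begin{itemize}
\item in $B_2^1$, when $j\ne k$;
\item in $A_2^1$, when $j=k=1$.
\end{itemize}
Throughout, $M$ is one of these two monoids. We write $\mathbf w\sim\mathbf w'$, and call the words \emph{equivalent}, if $M$ satisfies $\mathbf w\approx\mathbf w'$. A \emph{substitution} is a homomorphism from the free monoid to $M$. A word \emph{vanishes} under a substitution if its value is $0$.

\begin{lemma}
\label{simple letters}
Equivalent words have the same multiple letters and the same simple letters, and the simple letters occur in the same order.
\end{lemma}

\begin{proof}
There is $a\in M$ with $a\ne0$ and $a^2=0$. Sending one letter to $a$ and the others to $1$ shows whether this letter is absent, simple or multiple. The order of simple letters is preserved because $M$ is not commutative.
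\end{proof}

Suppose that $\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_m\mathbf w_m$, where $t_1,\dots,t_m$ are simple in $\mathbf w$. We call these letters \emph{dividers} and the words $\mathbf w_i$ \emph{blocks}. When all simple letters are taken as dividers, this is the $0$-decomposition of~\cite{GV}. By Lemma~\ref{simple letters}, a word $\mathbf w'\sim\mathbf w$ has a decomposition $\mathbf w'_0t_1\mathbf w'_1\cdots t_m\mathbf w'_m$ with the same dividers.

\begin{lemma}
\label{blocks}
Let $\mathbf w\sim\mathbf w'$ be decomposed as above. If no block of $\mathbf w$ vanishes under a substitution $\varphi$, then $\varphi(\mathbf w'_i)=\varphi(\mathbf w_i)$ for all $i$. In particular, $\con(\mathbf w'_i)=\con(\mathbf w_i)$ for all $i$.
\end{lemma}

\begin{proof}
For $a\in M$, put
$$
R(a)=\{(j,k)\mid \el0j\,a\,\el k0\ne0\}.
$$
One checks directly that the six sets $R(a)$ are distinct and that only $R(0)$ is empty. Take new letters $t_0,t_{m+1}$. In the word $t_0\mathbf wt_{m+1}$, evaluate the blocks by $\varphi$ and send $t_i$ to $\el{k_{i-1}}{j_i}$, where $k_{-1}=j_{m+1}=0$. The result is non-zero if and only if $(j_i,k_i)\in R(\varphi(\mathbf w_i))$ for $i=0,\dots,m$. The same is true for $\mathbf w'$, whence
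$$
R(\varphi(\mathbf w_0))\times\cdots\times R(\varphi(\mathbf w_m))=R(\varphi(\mathbf w'_0))\times\cdots\times R(\varphi(\mathbf w'_m)).
$$
This Cartesian product is non-empty, so the corresponding factors coincide. For the last claim, send one letter to $\el00$ and the others to~$1$.
\end{proof}

The next two facts are well known.

\begin{lemma}
\label{J-trivial}
Let $N$ be a $\mathcal J$-trivial monoid of order at most $n$. If each of two words is a product of $n$ factors with content $Z$, then these words are equal in $\var N$.
\end{lemma}

\begin{proof}
Evaluate such a product in $N$. Two of its $n+1$ initial subproducts have the same value $s$. Since $N$ is $\mathcal R$-trivial, $sa=s$ whenever $a$ is the value of a letter from $Z$, and hence the whole product has the value $s$. Dually, $as=s$ for all these $a$. Thus $s$ is the zero of the submonoid generated by the values of the letters from $Z$.
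\end{proof}

\begin{lemma}
\label{Zorn}
If $\mathbf V$ is finitely based within a variety $\mathbf W\ne\mathbf V$, then $\mathbf V$ has a cover.
\end{lemma}

\begin{proof}
Let $\mathbf V=\mathbf W\wedge\var\Sigma$ with $\Sigma$ finite. Since deductions are finite, the intersection of a chain of varieties that violate $\Sigma$ violates $\Sigma$ too. By Zorn's lemma, $[\mathbf V,\mathbf W]\setminus\{\mathbf V\}$ has a minimal element.
\end{proof}

\section{Stretching of an identity and related notions}
\label{stretching}

\subsection{Reduction to a statement about one identity}

Theorem~\ref{main} rests on the following assertion. Its proof will be completed in Section~\ref{B}.

\begin{proposition}
\label{key}
Let $\mathbf u\approx\mathbf v$ be an identity of $M$, let $X=\con(\mathbf u)$ and $n\ge2$. Then $M$ satisfies an identity $\hu\approx\hv$ with the following properties:
\begin{itemize}
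\item[\textup{(i)}] $\hu(X)=\mathbf u$ and $\hv(X)=\mathbf v$;
\item[\textup{(ii)}] $\hu\approx\hv$ holds in every $\mathcal J$-trivial monoid of order at most $n$ that satisfies $\mathbf u\approx\mathbf v$;
\item[\textup{(iii)}] only finitely many words are equivalent to $\hu$;
\item[\textup{(iv)}] if $\mathbf w\sim\hu$ and $\mathbf w'$ is obtained from $\mathbf w$ by an application of an identity of $M$ in at most $n$ letters, then $\mathbf w'(X)=\mathbf w(X)$;
\item[\textup{(v)}] every application of $\hu\approx\hv$ to a word of length less than $n$ is also an application of $\mathbf u\approx\mathbf v$.
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of Theorem~\textup{\ref{main}}]
Take an identity $\mathbf u\approx\mathbf v$ that holds in $\mathbf V$ and fails in $\mathbf W$, and put $X=\con(\mathbf u)$. We choose numbers $n_1<n_2<\cdots$ inductively, and denote by $\sigma_i$ the identity $\hu_i\approx\hv_i$ given by Proposition~\ref{key} for $n=n_i$. Let $n_1=\max\{2,|X|,|N|\}$. By~(iii), we can take $n_{i+1}$ greater than $n_i$ and than the lengths of all words equivalent to $\hu_i$. By~(ii), every $\sigma_i$ holds in $\mathbf V$. For $I\subseteq\mathbb N$, put
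$$
\mathbf W_I=\mathbf W\wedge\var\{\sigma_j\mid j\notin I\}\in[\mathbf V,\mathbf W].
$$

Suppose that $i\in I$ and $\mathbf W_I$ satisfies $\sigma_i$. Then $\hu_i$ is joined to $\hv_i$ by applications of identities of $\mathbf W$ and of identities $\sigma_j$ with $j\ne i$. All these identities hold in $M$, so all intermediate words are equivalent to $\hu_i$. We claim that $\mathbf W$ satisfies $\mathbf w(X)\approx\mathbf w'(X)$ for each step $\mathbf w\to\mathbf w'$.

If the step uses an identity of $\mathbf W$, this follows by substituting $1$ for the letters outside $X$. If it uses $\sigma_j$ with $j<i$, then $\mathbf w(X)=\mathbf w'(X)$ by~(iv), because $\sigma_j$ has fewer than $n_i$ letters. If it uses $\sigma_j$ with $j>i$, then $\mathbf w$ is shorter than $n_j$. By~(v), the step is an application of $\mathbf u\approx\mathbf v$, and~(iv) applies again.

The claim and~(i) imply that $\mathbf W$ satisfies $\mathbf u\approx\mathbf v$, a contradiction. So $\mathbf W_I$ satisfies $\sigma_i$ if and only if $i\notin I$. Therefore $\mathbf W_I\subseteq\mathbf W_{I'}$ if and only if $I\subseteq I'$.
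\end{proof}

\subsection{The graph of an identity}

From here to the end of Section~\ref{B}, we fix $\mathbf u\approx\mathbf v$, $X$ and $n$ as in Proposition~\ref{key}. Let $t_1,\dots,t_{m-1}$ be the simple letters of $\mathbf u$ in their order, and let $t_0,t_m,z$ be new letters. Insert $z^n$ between every two adjacent letters of $t_0\mathbf ut_m$ and of $t_0\mathbf vt_m$, and denote the results by $\ou$ and $\ov$. The identity $\ou\approx\ov$ follows from $\mathbf u\approx\mathbf v$. The simple letters of its sides are $t_0,\dots,t_m$. Their multiple letters, including $z$, will be called \emph{basic}.

We define a directed graph $\Gamma$. Its vertices are $t_0,\dots,t_m$, the occurrences of basic letters in $\ou$, and the occurrences of basic letters in $\ov$. Each vertex is \emph{labelled} by its letter. There is an edge $(p,q)$ whenever $q$ immediately follows $p$ in $\ou$ or in $\ov$. The set of edges is denoted by $E$.

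The graph $\Gamma$ has no directed cycles and no parallel edges. There are exactly two paths from $t_{i-1}$ to $t_i$; they have no common edges, and each has at least $n+1$ edges. A path from $t_0$ to $t_m$ is called a \emph{route}. Thus,
\begin{equation}
\label{far apart}
\text{the edge sets of two distinct routes differ in at least $2n+2$ edges.}
\end{equation}
The words $\ou$ and $\ov$ determine two routes $\pi_{\mathbf u}$ and $\pi_{\mathbf v}$.

A colouring $k$ of the vertices by $0$ and $1$ is \emph{balanced} if the set of pairs (label, colour) met along $\pi_{\mathbf u}$ equals the set of such pairs met along $\pi_{\mathbf v}$. Let $K$ be the set of all balanced colourings. For a letter $x$ of $\ou$, the characteristic function $k_x$ of the set of vertices labelled by $x$ is balanced. The family $(k(p))_{k\in K}$ is the address of the vertex $p$ mentioned in Section~\ref{introduction}. We fix linear orders on $E$ and $K$.

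\begin{example}
For the identity $x^2\approx x^3$, five vertices are labelled by $x$. We obtain a balanced colouring by giving them the colours $0,1$ on $\pi_{\mathbf u}$ and $1,1,0$ on $\pi_{\mathbf v}$, and giving all other vertices the colour $0$.
\end{example}

\begin{lemma}
\label{separation}
If $k(p)=k(q)$ for all $k\in K$, then $p=q$.
\end{lemma}

\begin{proof}
Vertices with different labels are separated by some $k_x$. Suppose that $p\ne q$ have the same label $x$. Then $x$ occurs at least twice in each of $\ou$ and $\ov$. Hence the assignment $k(p)=0$, $k(q)=1$ extends to the occurrences of $x$ so that both colours are used in each word. Colouring the remaining vertices by $0$ gives a balanced colouring.
\end{proof}

\subsection{Links and tests}

A \emph{scheme} consists of the following words, none of which involves letters of $\ou$:
\begin{itemize}
\item a \emph{link} $\mathbf c_e$ for each $e\in E$, all links having the same content $C$;
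\item finitely many \emph{tests} $\mathbf f_1,\dots,\mathbf f_\nu$, each \emph{attached} to at most one edge.
\end{itemize}
If a route $\pi$ has edges $e_1,\dots,e_l$ and vertex labels $x_0,\dots,x_l$, we put
$$
[\pi]=x_0\,\mathbf c_{e_1}x_1\,\mathbf c_{e_2}\cdots\mathbf c_{e_l}x_l.
$$
With new letters $d_1,\dots,d_\nu$, define
\begin{equation}
\label{stretched}
\hu=d_1\mathbf f_1\cdots d_\nu\mathbf f_\nu\,[\pi_{\mathbf u}],\qquad
\hv=d_1\mathbf f_1\cdots d_\nu\mathbf f_\nu\,[\pi_{\mathbf v}].
\end{equation}
A word $\mathbf w\sim\hu$ will always be decomposed by the dividers $d_1,\dots,d_\nu,t_0,\dots,t_m$. By Lemma~\ref{blocks}, it begins with $d_1$ and ends with $t_m$, and we disregard the two empty outer blocks. The blocks that follow $d_1,\dots,d_\nu$ are its \emph{test blocks}, and the other blocks are its \emph{main blocks}. A test block is attached to the same edge as the corresponding test.

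A scheme is \emph{adequate} if the following three conditions hold.
\begin{itemize}
\item[(A)] If no test vanishes under a substitution $\varphi$, then $\varphi([\pi_{\mathbf u}])=\varphi([\pi_{\mathbf v}])$.
\item[(B)] The words equivalent to $\hu$ have bounded length. To each such word $\mathbf w$ one can assign a route $\pi(\mathbf w)$ whose labels spell the word $\mathbf w(\con(\ou))$.
\item[(C)] For each $e\in E$ there is a substitution $\psi_e$ with the following effect on every $\mathbf w\sim\hu$. Test blocks not attached to $e$ do not vanish, while some main block vanishes if and only if $e$ lies on $\pi(\mathbf w)$.
\end{itemize}

\begin{lemma}
\label{adequate}
For an adequate scheme, the words~\eqref{stretched} satisfy the conclusion of Proposition~\textup{\ref{key}}.
\end{lemma}

\begin{proof}
Condition~(A) gives $\hu\sim\hv$. Property~(i) is clear, and~(iii) follows from~(B).

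The words $[\pi_{\mathbf u}]$ and $[\pi_{\mathbf v}]$ arise from $t_0\mathbf ut_m$ and $t_0\mathbf vt_m$ by inserting, between every two adjacent letters, a word of the form $\mathbf c_{e_0}z\mathbf c_{e_1}\cdots z\mathbf c_{e_n}$. By Lemma~\ref{J-trivial}, all inserted words are equal in a $\mathcal J$-trivial monoid of order at most $n$. This gives~(ii). Further, every letter from $C\cup\{z\}$ occurs at least $n$ times in each of $\hu$ and $\hv$. An application of $\hu\approx\hv$ to a word of length less than $n$ must erase these letters. What is left of the identity has the form $\mathbf{aub}\approx\mathbf{avb}$, and~(v) follows.

It remains to prove~(iv). Let $\mathbf w=\mathbf a\xi(\mathbf p)\mathbf b$ and $\mathbf w'=\mathbf a\xi(\mathbf q)\mathbf b$, where $\mathbf p\sim\mathbf q$ and $|\con(\mathbf p)|\le n$. A divider is simple in $\mathbf w$, so it lies in $\mathbf a$, in $\mathbf b$ or in the image of a simple letter of $\mathbf p$. There are at most $n+2$ such factors. Call a block of $\mathbf w$ \emph{cut} if the two dividers around it lie in different factors. At most $n+1$ blocks are cut.

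Let $e$ be an edge to which no cut block is attached. Each block attached to $e$ lies inside one of the above factors, and we erase it from that factor. A simple letter of $\mathbf p$ is also simple in $\mathbf q$. Therefore the modified $\mathbf a$, $\mathbf b$ and $\xi$ produce an identity of $M$ whose sides are $\mathbf w$ and $\mathbf w'$ with the blocks attached to $e$ erased. Apply Lemma~\ref{blocks} to this identity and to $\psi_e$. By~(C), the route $\pi(\mathbf w)$ avoids $e$ if and only if $\pi(\mathbf w')$ does.

So the two routes differ in at most $n+1$ edges. By~\eqref{far apart} they coincide, and~(B) yields $\mathbf w(X)=\mathbf w'(X)$.
\end{proof}

Condition~(A) will be verified by means of the next observation.

\begin{lemma}
\label{one bit}
We have $\varphi([\pi_{\mathbf u}])=\varphi([\pi_{\mathbf v}])$ in each of the following cases:
\begin{itemize}
\item[\textup{a)}] all links have the same value under $\varphi$;
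\item[\textup{b)}] there are $k\in K$ and maps $\alpha,\beta\colon\{0,1\}\to\{0,1\}$ such that $\varphi(\mathbf c_e)=\el{\alpha(k(p))}{\beta(k(q))}$ for every edge $e=(p,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $c$ be the common value. In the identity $\ou\approx\ov$, send $t_m$ to $\varphi(t_m)$ and every other letter $x$ to $\varphi(x)c$.

b) Let $\pi$ be a route. If $\bigl(\beta(k(p)),\alpha(k(p))\bigr)\in R(\varphi(x))$ for every inner vertex $p$ of $\pi$, where $x$ is the label of $p$, then
$$
\varphi([\pi])=\varphi(t_0)\,\el{\alpha(k(t_0))}{\beta(k(t_m))}\,\varphi(t_m).
$$
Otherwise $\varphi([\pi])=0$. Since $k$ is balanced, the same alternative holds for $\pi_{\mathbf u}$ and $\pi_{\mathbf v}$.
\end{proof}

\section{The construction of a scheme: the monoid $A_2^1$}
\label{A}

Here $M=A_2^1$. The set $C$ consists of letters $a_{k,0},a_{k,1}$ for $k\in K$, letters $y_e$ for $e\in E$, and six \emph{ticks} $\tau_1,\dots,\tau_6$. For a vertex $p$, put
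$$
\mathbf a_k(p)=a_{k,k(p)}\,a_{k,1-k(p)}.
$$
Let $\mathbf r(p)$ be the product of the words $\mathbf a_k(p)$ in increasing order of $k$, and let $\mathbf l(p)$ be their product in decreasing order. Put $\mathbf y=\prod_{f\in E}y_f$. The link of an edge $e=(p,q)$ is
$$
\mathbf c_e=\mathbf r(p)\,\tau_1\,\mathbf y\,\tau_2\,\mathbf r(p)\,\tau_3\,y_e\,\tau_4\,\mathbf l(q)\,\tau_5\,\mathbf y\,\tau_6\,\mathbf l(q).
$$
The tests are the links themselves, with $\mathbf c_e$ attached to $e$. We show that this scheme is adequate.

\subsection{Condition (A)}

A non-zero product of elements of $M$, not all equal to $1$, takes its first coordinate from its first non-identity factor and its second coordinate from its last one. Suppose that no link vanishes under $\varphi$.

If $\varphi(a_{k,b})=1$ for all $k$ and $b$, then the first and the last letters of $\mathbf c_e$ with non-identity values, if any, do not depend on $e$. Indeed, $\mathbf y$ stands on both sides of $y_e$. So Lemma~\ref{one bit}a) applies. Otherwise, take the least $k$ for which some $\varphi(a_{k,b})$ differs from $1$. The first and the last letters of $\mathbf c_e$ with non-identity values lie in $\mathbf a_k(p)$ and $\mathbf a_k(q)$, and are determined by $k(p)$ and $k(q)$ respectively. So Lemma~\ref{one bit}b) applies.

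\subsection{Conditions (B) and (C)}

Fix $\mathbf w\sim\hu$. We use the familiar ability of $A_2^1$ to detect factors of length two.

\begin{lemma}
\label{factors}
Let $Z$ be a set of letters and $\mathbf b$ a block of $\mathbf w$.
\begin{itemize}
\item[\textup{(i)}] Every factor of length two of $\mathbf b(Z)$ occurs in $\mathbf b'(Z)$ for some block $\mathbf b'$ of $\hu$.
\item[\textup{(ii)}] If $\mathbf b'$ is the block of $\hu$ corresponding to $\mathbf b$, then $\mathbf b(Z)$ and $\mathbf b'(Z)$ have the same first letter and the same last letter.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x,y\in Z$, and send all letters outside $Z$ to $1$. Send $c\in Z$ to $\el ij$, where $i=1$ exactly when $c=y$, and $j=1$ exactly when $c=x$. A word vanishes if and only if its restriction to $Z$ contains $xy$, so Lemma~\ref{blocks} gives~(i). If we take $j=0$ for all $c$ instead, then no word vanishes, and the value shows whether the restriction begins with $y$. This and the dual argument give~(ii).
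\end{proof}

Let $\mathbf b$ be a block of $\mathbf w$. We apply Lemma~\ref{factors} to several sets $Z$.

\smallskip
\emph{Step} 1. Let $Z_0$ consist of the ticks and the basic letters. The word $\mathbf b(Z_0)$ begins with $\tau_1$ and ends with $\tau_6$, and its factors of length two have the forms $\tau_i\tau_{i+1}$, $\tau_6x$ and $x\tau_1$ with $x$ basic. Hence $\mathbf b$ consists of \emph{rounds}
$$
\mathbf s_0\,\tau_1\,\mathbf s_1\,\tau_2\cdots\tau_6\,\mathbf s_6
$$
separated by single basic letters, where the \emph{segments} $\mathbf s_j$ have no letters from $Z_0$.

Take $Z=Z_0\cup\{a\}$ with $a=a_{k,b}$. Then $\mathbf b(Z)$ begins and ends with $a$ and avoids
$$
aa,\quad \tau_1a,\quad \tau_3a,\quad \tau_5a,\quad x\tau_1,\quad \tau_2\tau_3,\quad \tau_4\tau_5,\quad \tau_6x.
$$
So $a$ occurs exactly once in each segment of even index and in no segment of odd index. In the same way, $Z=Z_0\cup\{y_f\}$ shows that $y_f$ occurs at most once in each odd segment and in no even segment. The set $Z=Z_0\cup\{y_f\mid f\in E\}$ shows that $\mathbf s_3$ is non-empty. In particular, rounds have bounded length.

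\smallskip
\emph{Step} 2. Say that an even segment has \emph{$k$-bit} $b$ if $a_{k,b}$ precedes $a_{k,1-b}$ in it. For $Z=\{a_{k,0},a_{k,1},\tau_3\}$, the word $\mathbf b(Z)$ avoids $a_{k,0}^2$ and $a_{k,1}^2$. Therefore two consecutive even segments of $\mathbf b$ have the same $k$-bit unless $\tau_3$ stands between them.

\smallskip
\emph{Step} 3. Suppose that $y_e$, where $e=(p,q)$, occurs in the segment $\mathbf s_3$ of a round. Take
$$
Z=\{a_{k,0},a_{k,1},y_e,\tau_1,\tau_2,\tau_5,\tau_6\}.
$$
The word $\mathbf b(Z)$ avoids $a_{k,k(p)}y_e$ and $y_ea_{k,1-k(q)}$. Hence the $k$-bits of $\mathbf s_2$ and $\mathbf s_4$ are $k(p)$ and $k(q)$, for every $k$. By Lemma~\ref{separation}, this determines $e$. Thus $\mathbf s_3=y_e$, and we call $e$ the \emph{edge of the round}.

\smallskip
\emph{Step} 4. By Steps~2 and~3 and Lemma~\ref{separation}, the edges of the successive rounds of $\mathbf b$ form a path in $\Gamma$. Lemma~\ref{factors}(ii) with $Z=\{a_{k,0},a_{k,1}\}$, $k\in K$, shows that this path has the same ends as the path of the corresponding block of $\hu$. Let a basic letter $x$ separate two rounds whose edges meet at $p$. For $k=k_x$ and $Z=\{x,a_{k,0},a_{k,1}\}$, the word $\mathbf b(Z)$ avoids $xa_{k,0}$. So $k_x(p)=1$, that is, $x$ is the label of $p$.

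\smallskip
The paths of the main blocks together form a route $\pi(\mathbf w)$ with the required labels. Since $\Gamma$ has no cycles, every block has a bounded number of rounds. This proves~(B).

Let $\psi_e$ be the substitution from the proof of Lemma~\ref{factors} under which exactly the words containing $\tau_3y_e$ vanish. A block of $\mathbf w$ vanishes if and only if its path contains $e$. The test block attached to an edge $f$ has no basic letters by Lemma~\ref{blocks}. So its path is a single edge with the same ends as $f$, and hence it is $f$. This proves~(C).

\section{The construction of a scheme: the monoid $B_2^1$}
\label{B}

Here $M=B_2^1$. The analogue of Lemma~\ref{factors} fails for this monoid. What $B_2^1$ can check is that letters, viewed as arcs of a graph, form a walk. We therefore store addresses in the current vertices of several walks.

\subsection{Registers, links and tests}

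A \emph{register} is a finite set of \emph{values} together with some letters, each of which is declared to be an arc $i\to j$ between two distinct values. Different registers have no common letters. We use the following registers.
\begin{itemize}
\item The \emph{clock} has values $0,1,\dots,T$, where $T=2|E|+6|K|+5$. Its arcs are the \emph{ticks} $\tau_j\colon j-1\to j$ and all basic letters $x\colon T\to0$.
\item The \emph{pointer} has the set of values $E\cup\{*\}$ and the arcs $y_e\colon *\to e$ and $\bar y_e\colon e\to *$.
\item For each $k\in K$, the \emph{cell} $k$ has values $0,1,0',1'$ and, for $b\in\{0,1\}$, the arcs
$$
a_{k,b}\colon b\to b',\qquad \bar a_{k,b}\colon b'\to b,\qquad h_{k,b}\colon b'\to(1-b)'.
$$
Its \emph{bit} is its value with the prime ignored.
\end{itemize}
The set $C$ consists of all these arcs except the basic letters. In addition, every register $r$ receives an \emph{auxiliary} arc $[i,j]_r\colon i\to j$ for each ordered pair of distinct values.

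The link of $e=(p,q)$ is $\mathbf c_e=\mathbf s_0\tau_1\mathbf s_1\cdots\tau_T\mathbf s_T$. Its segments $\mathbf s_0,\dots,\mathbf s_T$ are listed in order in the following eight \emph{stages}:
\begin{enumerate}
\item the letters of $\prod_{f\in E}y_f\bar y_f$, one letter per segment;
\item the word $\prod_{k\in K}a_{k,k(p)}$;
\item the letter $y_e$;
\item the word $\prod_{k:\,k(p)=1}h_{k,1}$;
\item the letters of $\prod_{k\in K}\bar a_{k,0}a_{k,0}h_{k,0}\bar a_{k,1}a_{k,1}h_{k,1}$, one letter per segment;
\item the word $\prod_{k:\,k(q)=1}h_{k,0}$;
\item the letter $\bar y_e$;
\item the word $\prod_{k\in K}\bar a_{k,k(q)}$.
\end{enumerate}
Stages~1 and~5 guarantee that $\con(\mathbf c_e)=C$. In $\mathbf c_e$, the letters of each register form a walk that visits all its values. This walk goes from $0$ to $T$ for the clock, from $*$ to $*$ for the pointer, and from $k(p)$ to $k(q)$ for the cell $k$.

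Hence, for any route $\pi$, every register has a definite value at each place of $[\pi]$ between $t_{i-1}$ and $t_i$. A basic letter or a letter from $C$ is \emph{allowed} at a value $j$ of a register if, in some $[\pi]$, the register has the value $j$ immediately before an occurrence of this letter.

There are three kinds of tests.
\begin{itemize}
\item[(T1)] Let $\mathbf o$ be a closed walk in a register $r$ of one of the forms
$$
[i,j]_r[j,i]_r,\qquad [i,j]_r[j,l]_r[l,i]_r,\qquad y\,[j,i]_r,
$$
where $y\in C$ is an arc $i\to j$. Write $\mathbf o^3=x_1x_2\cdots x_L$ letter by letter. Take new letters $g_1,\dots,g_{L-1}$, called the \emph{spacers} of $\mathbf o$. The tests are the \emph{long test} $x_1g_1x_2\cdots g_{L-1}x_L$ and all words $g_ig_j$ with $i<j$.
\item[(T2)] All words $[i,j]_r[i_1,j_1]_{r_1}$ with $r\ne r_1$.
\item[(T3)] All words $[j,i]_r\,y$, where $y\in C$ is allowed at the value $i$ of $r$ and is not an arc $i\to j$ of $r$.
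\end{itemize}
No test contains two different letters from $C$. We attach to $e$ the tests that contain $y_e$. In every test, the letters of each register form a possibly empty walk. The spacers are simple in their blocks and play the part of the $1$-dividers of~\cite{GV}: they will prevent the closed walks in~(T1) from being repeated.

\subsection{Condition (A)}

Suppose that no test vanishes under $\varphi$. For a letter $y$ that occurs in a test, put $\delta(y)=j-i$ if $\varphi(y)=\el ij$, and $\delta(y)=0$ if $\varphi(y)=1$. Extend $\delta$ additively to words. If a word does not vanish, then its $\delta$ lies in $\{-1,0,1\}$.

Consider a walk $\mathbf o$ from~(T1). The tests $g_ig_j$ show that no two of its spacers have the same non-zero $\delta$, whence $|\delta(g_1\cdots g_{L-1})|\le1$. The long test now gives $3|\delta(\mathbf o)|\le2$, so $\delta(\mathbf o)=0$. It follows that each register $r$ has an integer-valued function $\chi_r$ on its values such that
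$$
\delta(y)=\chi_r(j)-\chi_r(i)
$$
for every non-basic arc $y\colon i\to j$ of $r$. Any two values are joined by an auxiliary arc, so we may assume that $\chi_r$ maps into $\{0,1\}$. By~(T2), at most one of the functions $\chi_r$ is non-constant.

If all of them are constant, then all letters from $C$ have idempotent values. Idempotents of $B_2^1$ commute and all links have the same content. So Lemma~\ref{one bit}a) applies.

Suppose that $\chi=\chi_r$ is non-constant. Consider an occurrence of a letter $y$ in a link. Let $i$ and $l$ be the values of $r$ before and after it, so that $l=i$ if $y$ belongs to another register. If $\chi(i)\ne\chi(l)$, then $\varphi(y)=\el{\chi(i)}{\chi(l)}$. If $\chi(i)=\chi(l)$, then $\delta(y)=0$. In this case choose $j$ with $\chi(j)\ne\chi(i)$. The word $[j,i]_r\,y$ is a test, and $\varphi([j,i]_r)=\el{\chi(j)}{\chi(i)}$. Hence $\varphi(y)$ is $1$ or $\el{\chi(i)}{\chi(i)}$.

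The walk of $r$ in $\mathbf c_e$ visits all values, so not all letters of $\mathbf c_e$ are sent to $1$. Thus $\varphi(\mathbf c_e)=\el{\chi(i_0)}{\chi(i_1)}$, where $i_0$ and $i_1$ are the first and the last values of this walk. Lemma~\ref{one bit}a) applies if $r$ is the clock or the pointer, and Lemma~\ref{one bit}b) applies if $r$ is a cell.

\subsection{Blocks of an equivalent word}

Fix $\mathbf w\sim\hu$. For a set $Q$ of values of a register $r$ with characteristic function $\chi$, let $\varphi_{r,Q}$ be the substitution that sends each arc $i\to j$ of $r$ to $\el{\chi(i)}{\chi(j)}$ and all other letters to $1$.

\begin{lemma}
\label{walks}
\begin{itemize}
\item[\textup{(i)}] In each block of $\mathbf w$, the letters of each register form a walk with the same ends as in the corresponding block of $\hu$.
\item[\textup{(ii)}] In a main block of $\mathbf w$, a letter occurs only at those values of the registers at which it is allowed.
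\end{itemize}
\end{lemma}

\begin{proof}
(i) A sequence of arcs of $r$ is a walk if and only if it vanishes under none of the substitutions $\varphi_{r,\{i\}}$. The values of a walk under these substitutions determine its ends. It remains to apply Lemma~\ref{blocks}.

(ii) By Lemma~\ref{blocks} and~(i), every register has a definite value at each place of a main block. An arc of $r$ is allowed at its own initial value. So let $y$ be a basic letter or a letter from $C$ that does not belong to $r$ and is not allowed at the value $i$ of $r$. Modify $\varphi_{r,\{i\}}$ by sending $y$ to $\el00$. A main block of $\hu$ or of $\mathbf w$ now vanishes if and only if $y$ occurs in it when $r$ has the value $i$. Hence the main blocks of $\hu$ do not vanish. A test that contains both $y$ and a letter of $r$ has the form $[j,l]_r\,y$ with $l\ne i$, so the tests do not vanish either. Lemma~\ref{blocks} completes the proof.
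\end{proof}

\begin{lemma}
\label{test blocks}
Each test block of $\mathbf w$ is at most as long as the corresponding test.
\end{lemma}

\begin{proof}
Sending one spacer to $\el01$ and all other letters to $1$ shows that a spacer occurs at most once in each block of $\mathbf w$. The arcs in a test of length two do not form a cycle. So the claim for these tests follows from Lemmas~\ref{blocks} and~\ref{walks}(i).

Let $\mathbf b$ correspond to a long test $x_1g_1\cdots g_{L-1}x_L$, and let $1\le j\le L$. Send $g_{j-1}$ to $\el01$ if $j>1$, and $g_j$ to $\el10$ if $j<L$. Send $x_j$ and all other spacers to $1$, and all remaining letters to $\el00$. No block of $\hu$ vanishes, so $\mathbf b$ has the same value as the long test. For $1<j<L$, this means that $g_{j-1}$ precedes $g_j$ in $\mathbf b$ and that no arc other than $x_j$ stands between them. For $j=1$ and $j=L$, it means that no arc other than $x_1$ precedes $g_1$, and no arc other than $x_L$ follows $g_{L-1}$. Thus
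$$
\mathbf b=x_1^{m_1}g_1x_2^{m_2}\cdots g_{L-1}x_L^{m_L}.
$$
No arc is a loop, so all $m_j\le1$ by Lemma~\ref{walks}(i).
\end{proof}

\subsection{Conditions (B) and (C)}

Let $\mathbf b$ be the main block of $\mathbf w$ between $t_{i-1}$ and $t_i$. It contains only basic letters and letters from $C$. We use Lemma~\ref{walks} without further reference.

The clock walks from $0$ to $T$. Hence $\mathbf b$ consists of \emph{rounds} $\mathbf s'_0\tau_1\mathbf s'_1\cdots\tau_T\mathbf s'_T$ separated by single basic letters, where the segments $\mathbf s'_j$ contain no letters of the clock. A letter of $\mathbf s'_j$ is allowed at the value $j$ of the clock, so it occurs in the segment $\mathbf s_j$ of some link. We may therefore speak of the eight stages of a round. Among the letters available for $\mathbf s'_j$, no arc of a register ends where an arc of the same register begins. So each register moves at most once in a segment, and rounds have bounded length.

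Consider one round. The ticks adjacent to stages~3 and~7 are allowed only at primed values of the cells, and the cells do not move in these stages. So all cells have primed values there. The tick before stage~3 is allowed only at the value $*$ of the pointer, and the tick after it only at values from $E$. Hence stage~3 consists of a single letter $y_e$. We call $e=(p,q)$ the \emph{edge of the round}. The pointer does not move in stages~4--6, and the tick after stage~7 is allowed only at $*$. Hence stage~7 consists of the letter $\bar y_e$.

In a link, stage~1 takes place at unprimed values of the cells. So the only primed value of the cell $k$ at which $y_e$ is allowed is $k(p)'$, and the only one at which $\bar y_e$ is allowed is $k(q)'$. Bits change only in stages~4--6. It follows that the bit of the cell $k$ is $k(p)$ at the beginning of the round and $k(q)$ at its end.

Basic letters do not change bits. By Lemma~\ref{separation}, the edges of the successive rounds form a path in $\Gamma$. This path goes from $t_{i-1}$ to $t_i$, because each cell $k$ walks from $k(t_{i-1})$ to $k(t_i)$ in $\mathbf b$. A basic letter $x$ is allowed only at the value $1$ of the cell $k_x$. So the letter between two rounds is the label of the vertex where their edges meet. The paths of all main blocks form a route $\pi(\mathbf w)$ with the required labels, and the number of rounds is bounded. Together with Lemma~\ref{test blocks}, this proves~(B).

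To prove~(C), fix a cell $k$. Let $\psi_e$ be obtained from $\varphi_{k,\{0',1'\}}$ by sending $y_e$ to $\el00$. A test block that is not attached to $e$ does not contain $y_e$, so it does not vanish. A main block vanishes if and only if $y_e$ occurs in it at a primed value of the cell $k$. Now $y_e$ can occur only in stages~1 and~3. In stage~1 the cells do not move, and the tick after each segment is allowed only at their unprimed values. In stage~3 their values are primed. Thus a main block vanishes if and only if $e$ is the edge of one of its rounds, as required.

An adequate scheme has now been constructed for each of the two monoids. By Lemma~\ref{adequate}, Proposition~\ref{key} is proved, and with it Theorem~\ref{main}.\qed

\section{Corollaries}
\label{corollaries}

Taking $N=\langle a\mid a^k=a^{k+1}\rangle$ for $k=2,3,\dots$ in Theorem~\ref{main}, we obtain infinitely many finitely generated varieties without covers. Their identity bases behave as follows.

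\begin{corollary}
\label{bases}
Let $\mathbf V$ be as in Theorem~\textup{\ref{main}}. Then $\mathbf V$ is not finitely based within any larger monoid variety. Every basis of monoid identities of $\mathbf V$ remains a basis after the removal of any finite subset. In particular, $B_2^1$ and $A_2^1$ have no irredundant bases of monoid identities.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{main} and Lemma~\ref{Zorn}. If $\Sigma$ is a basis of $\mathbf V$ and $\Sigma_0\subseteq\Sigma$ is finite, then $\mathbf V$ is finitely based within $\var(\Sigma\setminus\Sigma_0)$. So these two varieties coincide.
\end{proof}

As recalled in Section~\ref{introduction}, all other monoids of order at most six are finitely based. This gives a complete picture for small monoids.

\begin{corollary}
\label{small}
For a monoid $S$ of order at most six, the following are equivalent:
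\begin{itemize}
\item[\textup{a)}] $\var S$ has a cover in $\mathbf{MON}$;
\item[\textup{b)}] $S$ has an irredundant basis of monoid identities;
\item[\textup{c)}] $S$ is isomorphic neither to $B_2^1$ nor to $A_2^1$.\qed
\end{itemize}
\end{corollary}

A \emph{pseudovariety} of monoids is a class of finite monoids closed under submonoids, homomorphic images and finite direct products.

\begin{corollary}
\label{pseudovarieties}
For $M$ and $N$ as in Theorem~\textup{\ref{main}}, the pseudovariety generated by $M\times N$ has no covers in the lattice of pseudovarieties of monoids.
\end{corollary}

\begin{proof}
The pseudovariety generated by a finite monoid consists of the finite members of its variety. So a strictly larger pseudovariety contains a finite monoid $S\notin\var(M\times N)$, and hence all finite members of $\mathbf W=\var(M\times N\times S)$. Subvarieties of $\mathbf W$ are locally finite and therefore determined by their finite members. It remains to apply Theorem~\ref{main}.
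\end{proof}

The semigroup variety generated by $M$ does have covers~\cite{Trakhtman}. Our result restricts what they can be.

\begin{corollary}
\label{semigroups}
Let $\mathbf U$ be the semigroup variety generated by $B_2^1$ or by $A_2^1$. If a semigroup variety $\mathbf W\supset\mathbf U$ contains a monoid that is not in $\mathbf U$, then the interval $[\mathbf U,\mathbf W]$ of $\mathbf{SEM}$ has the cardinality of the continuum. In particular, every cover of $\mathbf U$ contains the same monoids as $\mathbf U$.
\end{corollary}

\begin{proof}
Let $M$ be the generator of $\mathbf U$ and let $S\in\mathbf W\setminus\mathbf U$ be a monoid. By Theorem~\ref{main}, there is a continuum of monoid varieties between $\var M$ and $\var(M\times S)$. By Lemma~\ref{simple letters}, both sides of every non-trivial identity of such a variety are non-empty. Hence these varieties generate pairwise distinct semigroup varieties, all of which lie in $[\mathbf U,\mathbf W]$.
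\end{proof}

The passage from $\hu\approx\hv$ back to $\mathbf u\approx\mathbf v$ erases letters. For this reason Corollary~\ref{bases} concerns monoid identities only, and we make no claim about irredundant bases in the semigroup signature. Finally, all our examples contain $B_2^1$ in their varieties, which suggests the following

\begin{question}
Does every variety generated by a finite $\mathcal J$-trivial monoid have a cover in \textbf{MON}?
\end{question}

\end{document}
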